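\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hW}{\widehat{W}}

\begin{document}

\title[The exact sequence by averaging]{The exact sequence for contact-
and symplectic homology, by averaging over the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Bourgeois--Oancea exact sequence, which
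relates the symplectic homology of a filling to the linearized contact
homology of its boundary. The rotation invariant differential forms on
the closed Reeb orbits make up the cone of a degree $-2$ map on the
contact complex. Integration over one family of moduli spaces maps this
cone quasi-isomorphically to the Floer complex of a nondegenerate
Hamiltonian. The proof needs no Morse--Bott gluing, neck stretching or
spectral sequence. The degree $-2$ map is the average of a count of
holomorphic cylinders with constrained asymptotic markers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a compact symplectic manifold $(W,\om)$ of dimension $2n$ whose
boundary $M$ is of contact type. Write $\lambda$ for the induced contact
form, $\xi$ for its kernel and $R$ for its Reeb vector field. Two
conditions are in force throughout: the closed Reeb orbits are
nondegenerate, and $W$ is {\bf atoroidal}, that is, $\om$ has integral
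zero over every map $T^2\to W$. The form $\om$ need not be exact.

Let $a$ be either a nontrivial free homotopy class of loops in $W$, or
the symbol $+$, which selects the positive part of symplectic homology
in the trivial class. Let $i^{-1}(a)$ be the set of classes of loops in
$M$ which become $a$, respectively trivial, in $W$. Symplectic homology
$SH^a_*(W,\om)$ and linearized contact homology
$HC^{i^{-1}(a)}_*(M,\xi)$ have coefficients in the Novikov completion
$\Lambda_\om$ of $\Q[H_2(W;\Z)]$.

As in \cite{BO1}, we fix an almost complex structure $J$ on the
completion $\hW$ which is regular enough for linearized contact homology
to be defined. The precise conditions are $(A)$ and $(B_a)$ in
Section~\ref{sec:lin}. Remark~\ref{rmk:hyp} explains how they differ
from the wording of \cite{BO1}, which was corrected in \cite{BO2}.

\begin{theorem}[Bourgeois--Oancea]\label{thm:main}
There is a long exact sequence
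\begin{multline*}
\cdots\to SH^a_{k-(n-3)}(W,\om)\to HC^{i^{-1}(a)}_k(M,\xi)
\xrightarrow{\,D\,} HC^{i^{-1}(a)}_{k-2}(M,\xi)\\
\to SH^a_{k-1-(n-3)}(W,\om)\to\cdots
\end{multline*}
The map $D$ is determined by rational holomorphic curves in $M\times\R$
with constrained asymptotic markers and by rigid holomorphic planes
in $\hW$.
\end{theorem}

We obtain two formulas for $D$. Formula \eqref{eq:D} is an average over
the position of the markers. Proposition~\ref{prop:D} deduces from it a
formula with fixed markers, of the kind given in \cite[\S7.2]{BO1}.

The proof in \cite{BO1} computes symplectic homology with the
Morse--Bott complex of \cite{BO3}. It slows the Hamiltonian down in
order to transfer regularity from holomorphic to Floer cylinders,
stretches the neck along $M$, builds a second Morse--Bott complex on the
contact side, and compares two spectral sequences. The identification
with an equivariant Gysin sequence in \cite{BO4} builds on that
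argument. The comparison can also be made inside the filling, as in
\cite{BEE,EO}, but the contact side is then still a complex of cascades.
None of these steps is needed here.

\medskip

Here is an outline. The parametrizations of a closed Reeb orbit $\gamma$
form a circle $S_\gamma$. Cascades arise when one chooses points on
these circles, which destroys the rotational symmetry of the
Cauchy--Riemann equation. We keep the symmetry and use invariant
differential forms on $S_\gamma$ instead. Holomorphic cylinders send
invariant forms to invariant forms. A good orbit carries one such form
in each of the degrees $0$ and $1$, and a bad orbit carries none. The
resulting complex $N$ is visibly the cone of a map $D$ on the contact
complex.

We then integrate over the moduli spaces of cylinders in $\hW$ which are
holomorphic at one end and solve Floer's equation at the other. Stokes'
theorem shows that this gives a chain map $\Phi$ from $N$ to the Floer
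complex. It is triangular with respect to the period, and its diagonal
is computed by an ordinary differential equation. Averaging introduces
real coefficients. They enter all identities linearly, so any
$\Q$-linear retraction $\R\to\Q$ removes them. The key statements are
collected in Section~\ref{sec:filt} and proved in
Sections~\ref{sec:cyl} and~\ref{sec:iso}.

We use the general theory of Floer and holomorphic curves with
nondegenerate ends: index formulas, compactness, gluing of regular
curves and coherent orientations. These results are stated where they
are applied. No lemma of \cite{BO1} or \cite{BO3} is used.

Several ideas are borrowed. A triangular map defined by mixed cylinders
is the central device of \cite{BO1}, following \cite{AS}. Differential
forms on critical manifolds come from Austin and Braam \cite{AB}; see
also Zhou \cite{Z}. Our treatment of evaluation maps and local systems
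follows Hutchings and Nelson \cite{HN}. Cut-off forms $d(\phi\lambda)$
were used by McLean and Ritter \cite{MR} to filter Floer complexes of
non-exact fillings, and the argument for independence of the circle
variable goes back to Salamon and Zehnder \cite{SZ}. We know of no
earlier proof of Theorem~\ref{thm:main} by invariant forms.

\section{Symplectic homology}

\subsection{Construction and conventions}

On the end $M\times[0,\infty)$ of $\hW$ we have $\om=d(e^t\lambda)$. The
structure $J$ is compatible with $\om$. On the end it is $t$-invariant,
preserves $\xi$ and sends $\p_t$ to $R$, so it also defines a structure
on $M\times\R$. We write $u=(f,\tau)$ for maps to the end, and $\pi_\xi$
for the projection to $\xi$ along $\p_t$ and $R$. Since $W$ is
atoroidal, $\hW$ contains no holomorphic spheres.

With $\om(X_H,\cdot)=dH$ and $S^1=\R/\Z$, Floer's equation is
\begin{equation}\label{eq:Floer}
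\p_su+J_{s,\theta}(\p_\theta u-X_{H_s})=0,\qquad u:\R\times S^1\to\hW .
\end{equation}
A Hamiltonian has {\bf slope} $\alpha$ if it equals
$\alpha e^t+\mathrm{const}$ for large $t$, where $\alpha$ is not a
period. We use the following standard facts \cite{FHS,Sa,V}. If $H$ is
nondegenerate, a generic small perturbation $J_\theta$ of $J$ defines
the Floer complex $(SC_*(H),d)$. Its homology depends only on the slope.
Homotopies with nondecreasing slope define continuation maps, and
$SH_*(W,\om)$ is the direct limit along any sequence of slopes tending
to infinity.

For $a\ne0$, let $SC^a$ be the summand in the class $a$. Let $SC^+$ be
the quotient of the contractible summand by the constant orbits, which
span a subcomplex by Lemma~\ref{lem:const}. This is the description of
$SH^+$ used in the proof in \cite{BO1}. It agrees with the truncation by
action when $M$ is of positive contact type.

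As usual, cappings to reference loops assign to each curve a class
$A\in H_2(W;\Z)$, and $e^A$ has degree $-2c_1(A)$. \emph{All counts and
integrals are weighted by $e^A$, which we omit from the notation.} By
atoroidality the area of a cylinder or plane is determined by its ends,
so compactness leaves only finitely many $A$ for given ends. We work
over $\R[H_2(W;\Z)]$ until Section~\ref{sec:main}.

\subsection{A family of Hamiltonians}\label{sec:ham}

For a closed Reeb orbit $\gamma$, let $T_\gamma$ be its period,
$\kappa_\gamma$ its multiplicity and $\mu(\gamma)$ its Conley--Zehnder
index. Let $S_\gamma$ be the circle of loops
$\theta\mapsto\gamma(\beta-T_\gamma\theta)$. Rotation of $\theta$ acts
transitively on $S_\gamma$ and orients it. Fix $T_0>0$ below all
periods.

Given a slope $\alpha>T_0$, choose a smooth function $c(t)$ which
vanishes for $t\le1$, satisfies $0<c'\le1$ from $t=1$ until it reaches
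$\alpha$, and is constant afterwards. We require $c(2)<T_0$. Put $h=0$
on $W$ and $h'(t)=e^tc(t)$ on the end, so that $X_h=-cR$. Each $\gamma$
with $T_\gamma<\alpha$ gives a circle of $1$-periodic orbits of $h$, at
the level $t_\gamma>2$ where $c=T_\gamma$.

Let $g_0$ be Morse on $W$, equal to $e^t$ near $M\times[0,1]$, a
nondecreasing function of $t$ on the end, and constant for $t\ge2$. Near
$\gamma$ choose a function $b$ with values in
$\R/(T_\gamma/\kappa_\gamma)\Z$ which extends the Reeb time and
satisfies $db=\lambda$ at the points of $\gamma$. For small $\eps>0$ put
\[
g_\gamma=\chi\Big(\frac{t-t_\gamma}{\eps}\Big)\,\chi_\gamma\,
\cos\frac{2\pi\kappa_\gamma(b+T_\gamma\theta)}{T_\gamma},\qquad
g=\eps'\Big(g_0+\sum_{T_\gamma<\alpha}g_\gamma\Big),\qquad H=h+g .
\]
Here $\chi$ is supported in $(-1,1)$ and equals $1$ near $0$. The
cut-offs $\chi_\gamma$ equal $1$ near $\gamma$, and have disjoint
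supports for geometrically distinct orbits. The regions
$|t-t_\gamma|\le\eps$ are called the {\bf strips}. The field $X_H$ is
tangent to each vertical cylinder $\gamma\times[0,\infty)$.

We take $\eps'=\eps'(\eps)>0$ so small that $|g|<T_0/3$, that $g\to0$ in
$C^\infty$ as $\eps\to0$, and that the following holds
\cite[\S2]{CFHW}. The Hamiltonian $H$ is nondegenerate. Its orbits are
the critical points of $g_0$ in $W$ and, for each $\gamma$, two orbits
$\hat x_\gamma$ and $\check x_\gamma$ at level $t_\gamma$, located at
the minimum and the maximum of the cosine on $S_\gamma$. Their degrees
are $\mu(\gamma)+1$ and $\mu(\gamma)$. We say that they lie {\bf over}
$\gamma$ and have period $T_\gamma$.

Let $\rho$ increase strictly from $0$ to $1$ on $[0,1]$ and be constant
on either side. Let $\widetilde H=\tilde h+\tilde g$ be a second such
Hamiltonian, with $\tilde c\ge c$. Besides constant families, we use
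\begin{equation}\label{eq:families}
H_s=\rho(s)h+\rho(s-1)g,\qquad
H^\ell_s=H_s+\widetilde H_{s-\ell}-H_{s-\ell},\qquad
H+\widetilde H_s-H_s ,
\end{equation}
where $\ell\ge0$. The third family defines the continuation map.

Let $\phi(t)\ge0$ be nondecreasing, zero near $t=0$, and such that
$\phi'=\phi$ on the strips. Extend $\om_\phi=d(\phi\lambda)$ by zero
over $W$. It defines the seminorm
\[
|v|_\phi^2=\om_\phi(v,Jv)
=\phi'\,\big(dt(v)^2+\lambda(v)^2\big)+\phi\,|\pi_\xi v|^2 .
\]
We have $\om_\phi(X_{H_s},\cdot)=dK_s$, where $K_s$ vanishes on $W$ and
depends linearly on $H_s$. Indeed, a function $k(t)$ contributes the
primitive of $\phi'e^{-t}k'$, and $g_\gamma$ contributes
$\phi e^{-t}g_\gamma$. For a solution of \eqref{eq:Floer} with
$J_{s,\theta}=J$, Stokes' theorem gives
\begin{equation}\label{eq:energy}
\int|\p_su|_\phi^2=\cA(-\infty)-\cA(+\infty)-\int(\p_sK_s)(u),
\end{equation}
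where
$\cA(s)=-\int_{S^1}\big(\phi\lambda(\p_\theta u)+K_s(u)\big)\,d\theta$.

\begin{lemma}\label{lem:const}
Let $u$ solve \eqref{eq:Floer} for $J$ and one of the above families. If
$u$ has a constant orbit or a removable singularity at $s=-\infty$, it
does not converge to a nonconstant orbit at $s=+\infty$.
\end{lemma}

\begin{proof}
Take $\phi=e^t$ for $t\ge1$. Then $h$ contributes $h$ to $K_s$, and $g$
contributes a function bounded by $T_0/3$. The $h$-part of each family
is nondecreasing in $s$, so $\int\p_sK_s(u)\ge-T_0$. We have
$\cA(-\infty)=0$. If $u$ ends over $\gamma$, then
$h(t_\gamma)\le T_\gamma(e^{t_\gamma}-e)$ gives
$\cA(+\infty)\ge eT_\gamma-T_0/3>T_0$. The right side of
\eqref{eq:energy} would be negative.
\end{proof}

\section{Contact homology}

\subsection{Linearized contact homology}\label{sec:lin}

A {\bf punctured cylinder} from $\gamma$ to $\gamma'$ is a finite energy
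holomorphic map $v:\R\times S^1\setminus\{z_1,\dots,z_k\}\to M\times\R$
with the following ends. At $s=-\infty$ it has a positive end,
asymptotic to a loop $e_+(v)\in S_\gamma$. At $s=+\infty$ it has a
negative end, asymptotic to $e_-(v)\in S_{\gamma'}$. The punctures $z_i$
are negative. Unless $v$ is a trivial cylinder, $T_{\gamma'}<T_\gamma$.

A {\bf cap} is a genus zero holomorphic building with one level in
$\hW$, any number of levels in $M\times\R$, and a single end, which is
positive. The {\bf index} of a curve is the virtual dimension of its
moduli space of unparametrized curves, before dividing by translations
of $t$. The index of a building is the sum over its components. Our
assumptions are the following.

\begin{itemize}
\item[$(A)$] The components of every cap of index $\le0$ are regular.
\item[$(B_a)$] A punctured cylinder of index $\le2$ between orbits in
$i^{-1}(a)$ is regular if the orbits at its punctures bound caps.
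\end{itemize}

Because of translations, a nontrivial regular curve in $M\times\R$ has
index at least $1$. Hence caps have index $\ge0$, and those of index $0$
are regular planes in $\hW$. Nontrivial cylinders whose ends and
punctures are as in $(B_a)$ have index $\ge1$.

\begin{remark}\label{rmk:hyp}
In \cite[Remark~9]{BO1}, condition $(A)$ is stated only for planes, and
$(B_a)$ only for punctures bounding rigid planes. Other caps occur in
limits, and they have to be controlled already to make the counts
defining linearized contact homology finite. The transversality
assumptions of \cite{BO1} were corrected by its authors in \cite{BO2}.
Conditions $(A)$ and $(B_a)$ above follow from regularity for planes of
index $\le0$, together with regularity for rational curves in
$M\times\R$ with one positive end whose negative ends, except at most
one, can be capped. This is the assumption in the introduction of
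\cite{BO1}, once arbitrary caps are allowed. We need no regularity for
planes of positive index.
\end{remark}

An {\bf anchored cylinder} is a nontrivial punctured cylinder with a
plane of index $0$ at each $z_i$. The data include an identification of
the circles of directions at the two matching ends, compatible with
their maps to the orbit. Let $\cM_j(\gamma,\gamma')$ be the space of
anchored cylinders of index $j$, modulo translations of $s$ and $t$ and
reparametrization of the planes. We do not divide by rotation of
$\theta$. For $j=1,2$ this is a manifold of dimension $j$, and the maps
$e_\pm$ are rotation equivariant, hence submersions.

We recall the result of \cite{BM} on orientations. There is a local
system of signs $o_\gamma$ on $S_\gamma$, which is trivial exactly when
$\gamma$ is {\bf good}. Otherwise $\gamma$ is {\bf bad}. Coherent
orientations orient the fibres of $e_-$ relative to
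$e_+^*o_\gamma\otimes e_-^*o_{\gamma'}$, invariantly under rotation. We
trivialize $o_\gamma$ for good orbits, and write $\sgn(v)$ for the sign
of $v\in\cM_1$.

\begin{lemma}\label{lem:M}
The space $\cM_1(\gamma,\gamma')$ is compact. For every
$q\in S_{\gamma'}$ and almost every $p\in S_\gamma$, the equations
$e_+=p$, $e_-=q$ cut out a finite subset of $\cM_2(\gamma,\gamma')$
transversely.
\end{lemma}

\begin{proof}
By the compactness theorem \cite[\S10]{BEHWZ}, a sequence of anchored
cylinders has a subsequence converging to a chain of nontrivial
punctured cylinders, with matching loops and with a cap at each
puncture. The indices add up. If the total is $1$, the limit lies in
$\cM_1$. If it is $2$, the limit lies in $\cM_2$ or all cylinders in the
chain have index $1$. Regular cylinders of index $1$ are isolated up to
translations and rotation. So the values $(e_+,e_-)$ of limits of the
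second kind lie on countably many $S^1$-orbits. Apply Sard's theorem to
$e_+$ on $e_-^{-1}(q)$.
\end{proof}

Let $m(p,q)$ be the signed count of this finite set. It is invariant
under simultaneous rotation of $p$ and $q$. We shall see in
Proposition~\ref{prop:Stokes} that $m(\cdot,q)$ is a step function.

The {\bf contact complex} $C_*$ is freely generated by the good orbits
in $i^{-1}(a)$, in degrees $\mu(\gamma)+n-3$. For any $P\in S_\gamma$
its differential is
\[
\p\gamma=\sum_{\gamma'\text{ good}}\
\sum_{v\in\cM_1(\gamma,\gamma'),\ e_+(v)=P}\sgn(v)\,\gamma' .
\]
A circle in $\cM_1$ with isotropy of order $k$ contributes
$\pm\kappa_\gamma/k$. It carries $\kappa_\gamma\kappa_{\gamma'}/k$ pairs
of asymptotic markers, so this is the differential of
\cite[\S3.1]{BO1}, up to sign conventions. Its homology is
$HC_*^{i^{-1}(a)}(M,\xi)$.

\subsection{A non-equivariant construction}

Let $S$ be the disjoint union of the circles $S_\gamma$, for $\gamma$
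good or bad in $i^{-1}(a)$. All forms on $S$ have compact support and
coefficients in $o_\gamma$. We write $F'$ for the exterior derivative of
a function $F$. Put
\[
\sm_1=(e_-)_*e_+^*\ \text{ on }\cM_1,\qquad
(\sm_2\eta)(q)=\int_{p\in S} m(p,q)\,\eta(p).
\]
The operator $\sm_1$ is defined by finite coverings. It preserves the
degree of forms and commutes with the exterior derivative. The operator
$\sm_2$ sends $1$-forms to functions, and we let it vanish on functions.
Both commute with rotations.

Let $N$ be the module of {\bf rotation invariant forms} on $S$. For bad
$\gamma$, rotation by $1/\kappa_\gamma$ fixes $S_\gamma$ and acts by
$-1$ on $o_\gamma$, so there are no invariant forms. For good $\gamma$
there are two generators. The first is the constant function
$\hat\gamma=\kappa_\gamma$, to which we give degree $\mu(\gamma)+1$. The
second is the invariant $1$-form $\check\gamma$ of total mass $1$, to
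which we give degree $\mu(\gamma)$. Thus $N=\hat C\oplus\check C$ is a
sum of two shifted copies of $C$.

A circle in $\cM_1$ with isotropy of order $k$ covers $S_\gamma$ and
$S_{\gamma'}$ with degrees $\kappa_\gamma/k$ and $\kappa_{\gamma'}/k$.
Hence $\sm_1$ acts as $\p$ on both $\hat C$ and $\check C$. By
invariance, $\sm_2\check\gamma=(D\gamma)^\wedge$, where
\begin{equation}\label{eq:D}
D\gamma=\sum_{\gamma'\text{ good}}\frac1{\kappa_{\gamma'}}
\Big(\int_{S_\gamma}m(p,q)\,dp\Big)\gamma' ,\qquad q\in S_{\gamma'} .
\end{equation}
Here $dp$ has mass $1$, and the choice of $q$ is immaterial. The number
$m(p,q)$ counts anchored cylinders of index $2$ whose two asymptotic
markers lie on one line $\theta=\mathrm{const}$ and point to prescribed
points of the two orbits.

Define $\delta=(-1)^j(\sm_1+\sm_2)$ on invariant $j$-forms, that is,
\begin{equation}\label{eq:delta}
\delta\hat\gamma=(\p\gamma)^\wedge,\qquad
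\delta\check\gamma=-(\p\gamma)^\vee-(D\gamma)^\wedge .
\end{equation}
The identity $\delta^2=0$ will be a consequence of $d^2=0$.

\section{Filtrations}\label{sec:filt}

Let $N^{<\alpha}\subset N$ be spanned by the orbits of period less than
$\alpha$. We filter $N^{<\alpha}$ and $SC^a(H)$ by the period. Both
filtrations are finite, and $\delta$ strictly lowers the first.

\begin{proposition}\label{prop:Phi}
For small $\eps$ and suitable $J_\theta$, the differential $d$ preserves
the filtration. There is a filtered map $\Phi:N^{<\alpha}\to SC^a(H)$ of
degree $0$, with $d\Phi=\Phi\delta$, whose coefficients on $\hat C$ are
rational. Modulo terms of smaller period, $d\check x_\gamma=0$ and
\begin{align*}
&d\hat x_\gamma=0,\quad
\Phi\hat\gamma=\pm\kappa_\gamma\hat x_\gamma,\quad
\Phi\check\gamma=\pm\check x_\gamma &&\text{if $\gamma$ is good},\\
&d\hat x_\gamma=\pm2\check x_\gamma &&\text{if $\gamma$ is bad}.
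\end{align*}
\end{proposition}

Choose slopes $\alpha_k\to\infty$, functions $c_k\le c_{k+1}$, and
Hamiltonians $H_k$ to which Proposition~\ref{prop:Phi} applies. Let
$\sigma_k:SC^a(H_k)\to SC^a(H_{k+1})$ be the continuation maps.

\begin{proposition}\label{prop:cont}
For suitable almost complex structures there are maps
$\Psi_k:N^{<\alpha_k}\to SC^a(H_{k+1})$, with rational coefficients on
$\hat C$, such that
$\Phi_{k+1}-\sigma_k\Phi_k=d\Psi_k+\Psi_k\delta$ on $N^{<\alpha_k}$.
\end{proposition}

\section{Floer- and holomorphic cylinders}\label{sec:cyl}

\subsection{Mixed cylinders}

Let $t_1$ be a level above which the Hamiltonians under consideration
are linear in $e^t$. We allow compatible structures $J_{s,\theta}$ which
equal $J$ for $s\le0$ and for $t\ge t_1$, and which are independent of
$s$ for large $s$.

A {\bf mixed cylinder} from $\gamma$ to $x$ is a solution of
\eqref{eq:Floer} for $H_s$ or $H^\ell_s$ with the following ends. At
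$s=-\infty$, where it is $J$-holomorphic, it has a positive end
asymptotic to a loop $\ev(u)\in S_\gamma$, with $T_\gamma<\alpha$. At
$s=+\infty$ it converges to a nonconstant Hamiltonian orbit $x$.
Convergence at both ends is exponential \cite{HWZ,Sa}. The index of the
linearized operator is $\mu(\gamma)+1-|x|+2c_1(A)$ \cite[\S3.3]{Sch}.
Let $\cN(\gamma,x)$ be the space of mixed cylinders for $H_s$, and
$\cN_j$ its part of index $j$.

\begin{lemma}\label{lem:bound}
Mixed cylinders satisfy $\tau\le C(1+\max(-s,0))$ and have energy at
most $C$, with $C$ independent of $u$, $\eps$, $\ell$ and
$J_{s,\theta}$. Each of them meets $\{t<t_1\}$ at some $s\in(0,1)$.
\end{lemma}

\begin{proof}
Put $T=T_\gamma$. Above $t_1$ the slope $\alpha_s$ of the family is
nondecreasing, with $\alpha_0=0$ and $\alpha_1\ge\alpha>T$. There
\eqref{eq:Floer} gives $\p_s\tau=\lambda(\p_\theta f)+\alpha_s$ and
$\p_\theta\tau=-\lambda(\p_sf)$, so that
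\[
\Delta\tau=d\lambda(\p_sf,\p_\theta f)+\alpha_s'\ge\alpha_s' .
\]
Thus $y=\max(\tau-t_1,0)$, extended by zero, is subharmonic, and it
vanishes for large $s$. Its mean $\bar y(s)$ over $S^1$ is convex, with
slope increasing from $-T$ to $0$. So the measure $\Delta y$ has total
mass $T$. Since $T<\int_0^1\alpha_s'\,ds$, the last assertion follows.
It also follows that, for some $s_0\in[0,1]$, the set
$\{y(s_0,\cdot)>0\}$ has measure at most $T/\alpha$.

Apply Poisson's inequality to $y\ge0$ on the disc
$\{s\ge s_*-l\}\cup\{+\infty\}$. For all $s_*$ and all $l>0$ it gives
\begin{equation}\label{eq:Poisson}
\max y(s_*,\cdot)\le\coth(\pi l)\,\bar y(s_*-l)
\le\coth(\pi l)\,(\bar y(s_*)+Tl).
\end{equation}
Fix $l$ with $(T/\alpha)\coth(\pi l)<1$. Then \eqref{eq:Poisson} and
$\bar y(s_0)\le(T/\alpha)\max y(s_0,\cdot)$ bound $\bar y(s_0)$. Since
$-T\le\bar y'\le0$, a second use of \eqref{eq:Poisson} gives the bound
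on $\tau$.

Let $t_2>t_1$ exceed this bound on $\{s\ge0\}$. Let $\Omega$ equal $\om$
below $t_2$ and $d(\phi\lambda)$ above, with $\phi$ nondecreasing and
$\phi\le2e^{t_2}$. Writing $H_s$ for either family, we have
\[
\int\Omega(\p_su,J_{s,\theta}\p_su)
=\int u^*\Omega+\int_{S^1}H_{\infty}(x)-\int(\p_sH_s)(u).
\]
By atoroidality the first term on the right depends only on $\gamma$,
$x$ and $\phi(\infty)$, and the other two are bounded. This bounds the
Floer energy on $\{s\ge0\}$ and the Hofer energy on $\{s\le0\}$.
\end{proof}

\begin{lemma}\label{lem:compact}
Assume that the conclusion of Lemma~\ref{lem:const} holds for the
structures in use. Every sequence in $\cN(\gamma,x)$ has a subsequence
converging to a chain
\[
(v_1,\dots,v_p,\ u,\ u'_1,\dots,u'_q),\qquad p,q\ge0,
\]
with matching loops and the same total index. The $v_i$ are nontrivial
punctured cylinders with a cap at each puncture, $u$ is a mixed
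cylinder, and the $u'_i$ are Floer cylinders between nonconstant orbits.
The same holds along a convergent sequence of almost complex structures.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bound} and the absence of spheres, Floer compactness
\cite{Sa} applies on each half-cylinder $\{s\ge s_0\}$. On the punctured
disc $\{s\le0\}$ the maps are $J$-holomorphic, have bounded energy and
converge near the boundary. There the compactness theorem of
\cite[\S10]{BEHWZ} and \cite{CM} gives a limit building of genus zero.

By Lemma~\ref{lem:const}, the limit $u$ on compact sets does not have a
removable singularity at $-\infty$, and no constant orbit occurs after
it. Every nonconstant component therefore has a positive end. The
building is a tree with one positive end, so it has no nodes and each
component has exactly one positive end. The path from the top to $u$
consists of the $v_i$, and the branches leaving this path are caps.
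\end{proof}

\subsection{Cylinders which do not lower the period}

\begin{proposition}\label{prop:diag}
Let $J_{s,\theta}=J$ and let $\eps$ be small. Let $u$ be a mixed
cylinder for $H_s$ starting at $\gamma$, or a Floer cylinder for $H$
starting over $\gamma$. Suppose that $u$ ends at an orbit of period
$T'\ge T_\gamma$. Then $u$ lies in the vertical cylinder over $\gamma$
and is regular.

For each $P\in S_\gamma$ there is exactly one such mixed cylinder with
$\ev(u)=P$. It ends at $\hat x_\gamma$ if $P$ is the minimum of the
cosine. Otherwise it ends at $\check x_\gamma$, and $\ev$ is a local
diffeomorphism at $u$. Such Floer cylinders are independent of $s$ or
run from $\hat x_\gamma$ to $\check x_\gamma$.
\end{proposition}

\begin{proof}
Put $T=T_\gamma$. The symbol $o(1)$ refers to $\eps\to0$ and is uniform
in $u$. We use a metric which is $t$-invariant on the end.

\smallskip\noindent{\bf Step 1.} {\it The energy is small.} Fix a
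nondecreasing $\phi_0$ which vanishes near $0$, equals $1$ for $t\ge1$,
and has $\phi_0'(1/2)>0$. Write $|\cdot|_0$ for its seminorm. The strips
have total width $O(\eps)$. So we can use in \eqref{eq:energy} a
function $\phi$ with $\phi=\phi_0$ on $[0,2]$ and
$\phi(\infty)=1+o(1)$. Since $c=0$ on $[0,1]$, both $h$ and $g$
contribute $o(1)$ to $K_s$. Hence
\[
\int|\p_su|_0^2\le T-T'+o(1).
\]
There are finitely many periods below $\alpha$, so $T'=T$ and the
integral is $o(1)$.

The gradient of $u$ is bounded uniformly. Otherwise rescaling would give
a nonconstant finite energy plane in $\hW$ or in $M\times\R$, on which
$\om_{\phi_0}$, respectively $d\lambda$, has integral zero. Such a plane
cannot close up to a sphere. It is thus asymptotic to a closed orbit
\cite{H}, and the integral is at least $T_0$, a contradiction. Elliptic
estimates now bound the second derivatives, so $|\p_su|_0=o(1)$
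pointwise. As $|X_{H_s}|_0=o(1)$, we also get $|\p_\theta u|_0=o(1)$.

\smallskip\noindent{\bf Step 2.} {\it The cylinder is vertical.} Let $U$
be a thin tubular neighbourhood of $\gamma$. Consider loops $y$ in $U$
which are homotopic in $U$ to those of $S_\gamma$, with speed at most
the gradient bound of Step~1. They satisfy
\begin{equation}\label{eq:Poincare}
\max\dist(y,\gamma)\le C\,\|\pi_\xi\dot y\|_{L^2}.
\end{equation}
Indeed, lift $y$ to the universal cover of $U$, and let $z$ be the
transverse coordinate of a Reeb flow box containing the lift. Then
$|\dot z|\le C|\pi_\xi\dot y|$. The points $z(0)$ and $z(1)$ are related
by the return map of $\gamma$, so nondegeneracy gives
$|z(0)|\le C|z(1)-z(0)|$.

For $s\ll0$ the loop $u(s,\cdot)$ lies inside $U\times[1/2,\infty)$. As
long as it stays there, Step~1 and \eqref{eq:Poincare} keep it
$o(1)$-close to $\gamma\times\R$. It cannot reach the level $1/2$,
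because $|\cdot|_0$ is a norm near that level and the loop would have
length $o(1)$. So it stays there for all $s$, and $u$ ends over
$\gamma$. In particular $\int f^*d\lambda=0$.

The $\xi$-component of \eqref{eq:Floer} is
$\pi_\xi\p_sf+J\pi_\xi\p_\theta f=J\pi_\xi X_{H_s}$. Its right side
comes from $g$ and vanishes over $\gamma$, so it is
$o(1)\dist(f,\gamma)$. The squared norm of its left side is
$|\pi_\xi df|^2-2d\lambda(\p_sf,\p_\theta f)$. Integrating and using
\eqref{eq:Poincare}, we obtain
\[
\int|\pi_\xi df|^2\le o(1)\int\dist(f,\gamma)^2
\le o(1)\int|\pi_\xi df|^2<\infty .
\]
Hence $\dist(f,\gamma)\equiv0$.

\smallskip\noindent{\bf Step 3.} {\it Reduction to an ordinary
differential equation.} Write $f=\gamma(\beta-T\theta)$ with $\beta$ a
real function. Put $w=\tau+i\beta$ and $\bar\p=\p_s+i\p_\theta$. Then
\eqref{eq:Floer} becomes
\begin{equation}\label{eq:vertical}
\bar\p w=\rho(s)c(\tau)-T+\rho(s-1)\,e^{-\tau}(\p_tg+i\p_bg),
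\end{equation}
with $\rho$ replaced by $1$ for a Floer cylinder. Let
$\|\zeta\|=\sup_s\|\zeta(s,\cdot)\|_{L^2}$. If $\zeta$ is bounded and
has mean zero on each circle, then
\begin{equation}\label{eq:Fourier}
\|\zeta\|\le\pi^{-1}\|\bar\p\zeta\| .
\end{equation}
This holds because, on the nonzero Fourier modes, $\bar\p$ is inverted
by convolution in $s$ with operators of norm at most $e^{-2\pi|s|}$.

Differentiate \eqref{eq:vertical} in $\theta$. As $c'\le1$, the function
$\zeta=\p_\theta w$ satisfies
\begin{equation}\label{eq:zeta}
|\bar\p\zeta|\le(1+o(1))|\zeta|+o(1),
\end{equation}
so $\|\zeta\|=o(1)$ by \eqref{eq:Fourier}. For $s\ge1$, or for all $s$
in the Floer case, the mean of $\tau$ thus satisfies
$\bar\tau'=c(\bar\tau)-T+o(1)$. It tends to $t_\gamma$, and $c(t)-T$ has
the sign of $t-t_\gamma$. This forces $\tau=t_\gamma+o(1)$ in that
range. So only $g_\gamma$ contributes to \eqref{eq:vertical}, and it
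depends on $\tau$ and $\beta$ alone. The additive term in
\eqref{eq:zeta} then disappears, and $\zeta=0$.

Near $t_\gamma$ we now have $\tau'=c(\tau)-T$, whose zero is repelling.
Hence $\tau\equiv t_\gamma$ in the above range. There $\beta$ follows
the upward gradient flow of the cosine, up to a change of time. In the
mixed case and for $s\le1$, the function $\beta$ is constant and $\tau$
is the solution of $\tau'=\rho c(\tau)-T$ with $\tau(1)=t_\gamma$. This
gives the stated list of solutions.

\smallskip\noindent{\bf Step 4.} {\it Regularity.} Let $z$ be the
$\xi$-component of an element of the kernel of the linearized operator.
Let $\nabla$ be the flat connection on $f^*\xi$ given by the linearized
Reeb flow. We repeat Step~2. We have
$|\nabla_sz+J\nabla_\theta z|\le o(1)|z|$. The form
$d\lambda(\nabla_sz,\nabla_\theta z)\,ds\wedge d\theta$ is exact and has
integral zero. Nondegeneracy gives
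$\int_{S^1}|z|^2\le C\int_{S^1}|\nabla_\theta z|^2$. Hence $z=0$.

The remaining component solves the linearization of \eqref{eq:vertical}.
By \eqref{eq:Fourier} it is independent of $\theta$, so the kernel is
that of the linearized ordinary differential equation. It has dimension
$0$ for a mixed cylinder ending at $\hat x_\gamma$ and for a Floer
cylinder with equal ends. In the other cases it has dimension $1$ and is
parametrized by the variation of $\beta$. These dimensions equal the
indices.
\end{proof}

\subsection{Transversality and gluing}\label{sec:glue}

The Hamiltonians are now fixed, and we perturb $J$. By
Lemma~\ref{lem:bound}, each mixed cylinder meets the region
$\{0<s<1,\ t<t_1\}$, where $J_{s,\theta}$ can be varied freely. It
cannot be independent of $s$ on an open set there. Otherwise
$\rho'>0$ would force $X_{H_s}(u)=0$, and $u$ would be constant on
$\{s\le1\}$ by unique continuation. The Sard--Smale argument of
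\cite{FHS} therefore gives arbitrarily small perturbations for which all
Floer, continuation and mixed cylinders are regular, and for which the
family over $\ell\in[0,\infty)$ is regular.

If the perturbations are small enough, Lemma~\ref{lem:const} remains
true. Indeed, a sequence of counterexamples would converge to a broken
solution for $J$ which contains a counterexample. Each $H_k$ is involved
in only finitely many such conditions. The following also holds.

\begin{lemma}\label{lem:pert}
For small perturbations, a mixed or Floer cylinder as in
Proposition~\ref{prop:diag} ends over $\gamma$ and has class $A=0$. The
space $\cN(\gamma,\hat x_\gamma)$ is a single point, with evaluation
$P^0_\gamma$ say. The map $\ev:\cN(\gamma,\check x_\gamma)\to S_\gamma$
has local degree $\pm1$ over the arc $S_\gamma\setminus\{P^0_\gamma\}$.
\end{lemma}

\begin{proof}
Let the perturbation tend to zero. Such cylinders converge to chains for
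$J$. By Proposition~\ref{prop:diag} no link of a chain raises the
period, so all links are among the solutions listed there. This proves
the first claim.

The space $\cN(\gamma,\hat x_\gamma)$ cannot break in the limit, and
neither can the fibre of $\ev$ over the maximum of the cosine. For $J$
each is one regular point, so this persists by the implicit function
theorem. Finally, an end of $\cN(\gamma,\check x_\gamma)$ can only break
at $\hat x_\gamma$, so it lies over $P^0_\gamma$. The local degree is
therefore constant on the complementary arc.
\end{proof}

We use the gluing theorem for regular curves along nondegenerate orbits
in the following form; see \cite[\S3]{Sa} and \cite[\S5]{P}. Consider a
chain $(v,u)$ with $v$ an anchored cylinder, or a chain $(u,u')$.
Suppose that it is regular and isolated, possibly after fixing the loop
at its positive end. Then it is the limit of exactly one end of the
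corresponding one-dimensional space of mixed cylinders. Near each neck
our equation is the usual Cauchy--Riemann or Floer equation, so the
cited analysis applies.

Coherent orientations \cite{FH,BM} orient $\cN(\gamma,x)$ relative to
$\ev^*o_\gamma$ and are compatible with gluing. Let $\cF$ denote the
rigid Floer cylinders modulo translation. The strata just described
appear in the boundary of $\cN_{j+1}$ as
\begin{equation}\label{eq:boundary}
\bigcup_{i}\ \cM_i\times_S\cN_{j+1-i}\quad\cup\quad
(-1)^{j+1}\,\cN_j\times\cF .
\end{equation}
The first term is oriented as the fibre of $e_-$ times $\cN$, which
fixes our convention for orienting these fibres. The sign of the second
comes from moving the gluing parameter past $\cN_j$.

\section{A filtered quasi-isomorphism}\label{sec:iso}

For any $j$-form $\eta$ on $S_\gamma$ with $T_\gamma<\alpha$, invariant
or not, put
\[
\Phi(\eta)=\sum_x\Big(\int_{\cN_j(\gamma,x)}\ev^*\eta\Big)\,x .
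\]
By Lemma~\ref{lem:compact} and the index inequalities of
Section~\ref{sec:lin}, the space $\cN_0$ is finite, and $\cN_1$
compactifies to a $1$-manifold with boundary \eqref{eq:boundary}. Let
$\Phi[P]$ be the sum of the $x$ weighted by the local degree of
$\ev:\cN_1(\gamma,x)\to S_\gamma$ at $P$. It is a step function of $P$,
and $\Phi(\eta)=\int\Phi[P]\,\eta(P)$ for a $1$-form $\eta$. By
Lemma~\ref{lem:pert}, modulo terms of smaller period,
\begin{equation}\label{eq:leading}
\Phi(F)=\pm F(P^0_\gamma)\,\hat x_\gamma,\qquad
\Phi(\eta)=\pm\Big(\int_{S_\gamma\setminus\{P^0_\gamma\}}\eta\Big)
\check x_\gamma .
\end{equation}
In the integral, $o_\gamma$ is trivialized over the arc.

\begin{proposition}\label{prop:Stokes}
Each $m(\cdot,q)$ agrees almost everywhere with a step function. For
every function $F$ and every $1$-form $\eta$ on $S_\gamma$,
\begin{align}
d\Phi(F)&=\Phi(\sm_1F)-\Phi(F'),\label{eq:S0}\\
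d\Phi(\eta)&=-\Phi(\sm_1\eta)-\Phi(\sm_2\eta).\label{eq:S1}
\end{align}
\end{proposition}

\begin{proof}
Formula \eqref{eq:S0} is Stokes' theorem on the compactified $\cN_1$.

For \eqref{eq:S1}, consider $\ev^{-1}(P)\subset\cN_2$. The chains of
total index $2$ in Lemma~\ref{lem:compact} are of two kinds. Those of
the first kind lie in $\cM_1\times_S\cN_1$, $\cM_2\times_S\cN_0$ or
$\cN_1\times\cF$. In all the others, the mixed cylinder belongs to the
finite set $\cN_0$ and every $v_i$ has index $1$. As in
Lemma~\ref{lem:M}, the positive loop of such a chain takes only
countably many values.

Almost every $P$ avoids these values and is a regular value on $\cN_2$
and on the three strata of the first kind. Then $\ev^{-1}(P)$ is a
$1$-manifold whose ends correspond to the points of
\eqref{eq:boundary} over $P$. Counting them gives
\begin{equation}\label{eq:slice}
d\Phi[P]+\sum_{v\in\cM_1,\ e_+(v)=P}\sgn(v)\,\Phi[e_-(v)]
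+\Phi\big(m(P,\cdot)\big)=0 .
\end{equation}

The first two terms are step functions of $P$. By \eqref{eq:leading},
the coefficient of $\hat x_{\gamma'}$ in the third is
$\pm m(P,P^0_{\gamma'})$, plus finitely many values of $m(P,\cdot)$ on
circles of period larger than $T_{\gamma'}$. Descending induction on
$T_{\gamma'}$ and rotation invariance show that every $m(\cdot,q)$ is a
step function. Integrating \eqref{eq:slice} against $\eta$ gives
\eqref{eq:S1}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Phi}]
Restrict $\Phi$ to $N^{<\alpha}$. Invariant forms are closed, so
\eqref{eq:S0} and \eqref{eq:S1} say that $d\Phi=\Phi\delta$. On $\hat C$
the coefficients are integers. The leading terms of $\Phi$ are given by
\eqref{eq:leading}.

By Lemma~\ref{lem:pert}, $d$ preserves the filtration, and its only
possible entries between equal periods go from $\hat x_\gamma$ to
$\check x_\gamma$. To compute them, apply \eqref{eq:S0} and
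\eqref{eq:leading} to a function $F$ on $S_\gamma$ with
$F(P^0_\gamma)=1$. The integral of $F'$ over the cut circle is $0$ if
$o_\gamma$ is trivial and $\pm2$ otherwise.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cont}]
Take $H=H_k$ and $\widetilde H=H_{k+1}$ in \eqref{eq:families}. Let
$\cN^I_j$ be the $j$-dimensional part of the space of pairs $(u,\ell)$,
where $u$ is a mixed cylinder for $H^\ell_s$. Orient it with the
parameter $\ell$ last, and define $\Psi_k$ by the formula for $\Phi$
with $\cN^I_j$ in place of $\cN_j$.

At $\ell=0$ we have the mixed problem for $H_{k+1}$. As $\ell\to\infty$
the problem breaks into the mixed problem for $H_k$ and the continuation
problem. We choose the almost complex structures accordingly.
Lemmas~\ref{lem:const} and~\ref{lem:bound} hold uniformly in $\ell$, so
the analysis of ends in Proposition~\ref{prop:Stokes} applies to
$\cN^I_1$ and $\cN^I_2$. By \eqref{eq:boundary} and the product rule,
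the boundary strata of $\cN^I_{j+1}$ which contribute are
\[
\bigcup_i\cM_i\times_S\cN^I_{j+1-i}\quad\cup\quad
(-1)^j\,\cN^I_j\times\cF\quad\cup\quad
(-1)^j\big(\cN_j|_{\ell=\infty}-\cN_j|_{\ell=0}\big).
\]
For an invariant $j$-form $\eta$ we obtain
\[
0=\Psi_k(\sm_1+\sm_2)\eta+(-1)^jd\Psi_k\eta
+(-1)^j(\sigma_k\Phi_k-\Phi_{k+1})\eta ,
\]
which is the required identity.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

\subsection{The long exact sequence}

Choose a $\Q$-linear map $r:\R\to\Q$ with $r(1)=1$. Apply it to the
coefficients of $D$, $\Phi_k|_{\check C}$ and $\Psi_k|_{\check C}$, and
keep the same notation. The maps $d$, $\p$, $\sigma_k$,
$\Phi_k|_{\hat C}$ and $\Psi_k|_{\hat C}$ are already rational. By
\eqref{eq:delta}, each term in the identities of
Propositions~\ref{prop:Phi} and~\ref{prop:cont} contains at most one of
the maps that were changed. So these identities survive, and so do the
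leading terms of $\Phi_k$. Everything is now defined over
$\Q[H_2(W;\Z)]$, and we extend scalars to $\Lambda_\om$.

The leading terms show that $\Phi_k$ is injective. Thus $d^2=0$ implies
$\delta^2=0$, that is, $\p^2=0$ and $\p D=D\p$. On the graded pieces of
the period filtration, $\Phi_k$ is an isomorphism onto the summands of
the good orbits, and the summands of the bad orbits are acyclic. The
filtration is finite, so $\Phi_k$ is a quasi-isomorphism by the five
lemma. By Proposition~\ref{prop:cont} we may pass to the direct limit:
\[
H_*(N,\delta)\simeq SH^a_*(W,\om).
\]
By \eqref{eq:delta} there is a short exact sequence of complexes
$0\to\hat C\to N\to\check C\to0$ with connecting map $-D$. Moreover
\[
H_k(\hat C)=HC^{i^{-1}(a)}_{k-1+(n-3)}(M,\xi),\qquad
H_k(\check C)=HC^{i^{-1}(a)}_{k+(n-3)}(M,\xi).
\]
Its long exact sequence is that of Theorem~\ref{thm:main}, and
\eqref{eq:D} describes $D$ in the required terms. \qed

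\subsection{The differential $D$}

We now eliminate both the average and the choice of $r$ from the
description of $D$. Choose generic points $P_\gamma\in S_\gamma$. For
good orbits $\gamma$ and $\gamma''$, consider the pairs
\[
(v_1,v_2)\in\cM_1(\gamma,\gamma')\times\cM_1(\gamma',\gamma''),\qquad
e_+(v_1)=P_\gamma,\quad e_-(v_2)=P_{\gamma''},
\]
with $\gamma'$ arbitrary. Put $q_1=e_-(v_1)$ and $q_2=e_+(v_2)$.

If $\gamma'$ is good, let $\nu(q_1,q_2)$ be $1$ when
$(P_{\gamma'},q_1,q_2)$ is cyclically ordered, and $0$ otherwise. If
$\gamma'$ is bad, let $\nu(q_1,q_2)$ be $\frac12$ times the parallel
transport of $o_{\gamma'}$ along the positive arc from $q_1$ to $q_2$.
Define
\[
\Delta\gamma=\sum_{\gamma''\text{ good}}\frac1{\kappa_{\gamma''}}
\Big(m(P_\gamma,P_{\gamma''})
+\sum_{(v_1,v_2)}\sgn(v_1)\sgn(v_2)\,\nu(q_1,q_2)\Big)\gamma'' .
\]
Up to sign conventions, this is the formula of \cite[\S7.2]{BO1} with an
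additional term for bad $\gamma'$. That formula was amended in
\cite{BO2}; the need to account for bad orbits is also noted in
\cite[\S3]{He}.

\begin{proposition}\label{prop:D}
The map $\Delta$ is a chain map with rational coefficients and is chain
homotopic to $D$. In particular the map induced by $D$ on homology does
not depend on $r$.
\end{proposition}

\begin{proof}
We return to real coefficients, with $\alpha>T_\gamma$. Apply $d$ to
\eqref{eq:S0}, and use \eqref{eq:S0} and \eqref{eq:S1} on the right
side. This gives $\Phi(\sm_1\sm_1F+\sm_2F')=0$ for every $F$. The
expression in brackets commutes with rotations of $F$. If it were
nonzero, consider a circle of largest period on which it does not
vanish. After a rotation it would be nonzero at the point $P^0$ of that
circle, contradicting \eqref{eq:leading}. Hence
\begin{equation}\label{eq:wall}
\sm_2F'=-\sm_1\sm_1F .
\end{equation}

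For $q\in S$, let $G_q$ be the function with zero rotation average whose
derivative is the Dirac mass at $q$ minus its rotation average. On a
good circle, identified with $\R/\Z$, we have
$G_q(q')=\frac12-\{q'-q\}$, where braces denote the fractional part. On
a bad circle, $G_q(q')=\nu(q,q')$. Since $\sm_1$ commutes with the
derivative and with averaging,
\begin{equation}\label{eq:Green}
\sm_1G_{P_\gamma}=\sum_{e_+(v_1)=P_\gamma}\sgn(v_1)\,G_{e_-(v_1)} .
\end{equation}
Apply \eqref{eq:wall} to $G_{P_\gamma}$, smoothed near its jump, and
evaluate at $P_{\gamma''}$. We get
\[
\int m(p,P_{\gamma''})\,dp=m(P_\gamma,P_{\gamma''})
+\sum_{(v_1,v_2)}\sgn(v_1)\sgn(v_2)\,G_{q_1}(q_2).
\]
For good $\gamma'$, the explicit formula gives
\[
G_{q_1}(q_2)=\nu(q_1,q_2)+G_{q_1}(P_{\gamma'})
+G_{P_{\gamma'}}(q_2)-\tfrac12 .
\]
Put $\kappa\gamma=\kappa_\gamma\gamma$ and
$L\gamma=\sum_{\gamma'\text{ good}}\kappa_{\gamma'}^{-1}
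(\sm_1G_{P_\gamma})(P_{\gamma'})\,\gamma'$. Summing over the pairs and
using \eqref{eq:Green}, we find
\[
D=\Delta+\p L+L\p-\tfrac12\,\p\kappa^{-1}\p .
\]
The last term is null-homotopic via $-\frac12\kappa^{-1}\p$, because
$\p^2=0$. Applying $r$ to this identity concludes the proof.
\end{proof}

\section{An example}

Let $W$ be the unit disc in $\mathbb C$, and let $\gamma_k$ be the
$k$-fold boundary circle, of degree $2k-2$. Then $\p=0$, and the only
rigid plane is asymptotic to $\gamma_1$. For $k\ge2$ the space
$\cM_2(\gamma_k,\gamma_{k-1})$ is the torus of maps
$z\mapsto\zeta z^{k-1}(z-z_0)$ with $|\zeta|=|z_0|=1$. The evaluation
$(e_+,e_-)=(\zeta,-\zeta z_0)$ is a diffeomorphism. Thus $m=\pm1$ and
$D\gamma_k=\pm\gamma_{k-1}/(k-1)$. The exact sequence gives the known
result that $SH^+_*(W)$ is $\Q$ in degree $2$ and zero otherwise.

\begin{thebibliography}{BEHWZ}

\bibitem[AS]{AS} A.~Abbondandolo, M.~Schwarz, On the Floer homology of
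cotangent bundles, \emph{Comm. Pure Appl. Math.} 59 (2006).

\bibitem[AB]{AB} D.~Austin, P.~Braam, Morse--Bott theory and equivariant
cohomology, in \emph{The Floer memorial volume}, Birkh\"auser, 1995.

\bibitem[BEE]{BEE} F.~Bourgeois, T.~Ekholm, Y.~Eliashberg, Effect of
Legendrian surgery, \emph{Geom. Topol.} 16 (2012).

\bibitem[BEHWZ]{BEHWZ} F.~Bourgeois, Y.~Eliashberg, H.~Hofer,
K.~Wysocki, E.~Zehnder, Compactness results in symplectic field theory,
\emph{Geom. Topol.} 7 (2003).

\bibitem[BM]{BM} F.~Bourgeois, K.~Mohnke, Coherent orientations in
symplectic field theory, \emph{Math. Z.} 248 (2004).

\bibitem[BO1]{BO1} F.~Bourgeois, A.~Oancea, An exact sequence for
contact- and symplectic homology, \emph{Invent. Math.} 175 (2009),
611--680.

\bibitem[BO2]{BO2} F.~Bourgeois, A.~Oancea, Erratum to \cite{BO1},
\emph{Invent. Math.} 200 (2015), 1065--1076.

\bibitem[BO3]{BO3} F.~Bourgeois, A.~Oancea, Symplectic homology,
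autonomous Hamiltonians, and Morse--Bott moduli spaces, \emph{Duke Math.
J.} 146 (2009).

\bibitem[BO4]{BO4} F.~Bourgeois, A.~Oancea, $S^1$-equivariant symplectic
homology and linearized contact homology, \emph{Int. Math. Res. Not.}
(2017).

\bibitem[CFHW]{CFHW} K.~Cieliebak, A.~Floer, H.~Hofer, K.~Wysocki,
Applications of symplectic homology II, \emph{Math. Z.} 223 (1996).

\bibitem[CM]{CM} K.~Cieliebak, K.~Mohnke, Compactness for punctured
holomorphic curves, \emph{J. Symplectic Geom.} 3 (2005).

\bibitem[EO]{EO} T.~Ekholm, A.~Oancea, Symplectic and contact
differential graded algebras, \emph{Geom. Topol.} 21 (2017).

\bibitem[FH]{FH} A.~Floer, H.~Hofer, Coherent orientations for periodic
orbit problems in symplectic geometry, \emph{Math. Z.} 212 (1993).

\bibitem[FHS]{FHS} A.~Floer, H.~Hofer, D.~Salamon, Transversality in
elliptic Morse theory for the symplectic action, \emph{Duke Math. J.} 80
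(1995).

\bibitem[He]{He} J.~He, Gravitational descendants and linearized contact
homology, arXiv:1211.4808.

\bibitem[H]{H} H.~Hofer, Pseudoholomorphic curves in symplectizations
with applications to the Weinstein conjecture in dimension three,
\emph{Invent. Math.} 114 (1993).

\bibitem[HWZ]{HWZ} H.~Hofer, K.~Wysocki, E.~Zehnder, Properties of
pseudoholomorphic curves in symplectisations I: Asymptotics, \emph{Ann.
Inst. H. Poincar\'e Anal. Non Lin\'eaire} 13 (1996).

\bibitem[HN]{HN} M.~Hutchings, J.~Nelson, $S^1$-equivariant contact
homology for hypertight contact forms, \emph{J. Topol.} 15 (2022).

\bibitem[MR]{MR} M.~McLean, A.~Ritter, The McKay correspondence for
isolated singularities via Floer theory, \emph{J. Differential Geom.}
124 (2023).

\bibitem[P]{P} J.~Pardon, Contact homology and virtual fundamental
cycles, \emph{J. Amer. Math. Soc.} 32 (2019).

\bibitem[Sa]{Sa} D.~Salamon, Lectures on Floer homology, in
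\emph{Symplectic geometry and topology}, IAS/Park City Math. Ser. 7,
1999.

\bibitem[SZ]{SZ} D.~Salamon, E.~Zehnder, Morse theory for periodic
solutions of Hamiltonian systems and the Maslov index, \emph{Comm. Pure
Appl. Math.} 45 (1992).

\bibitem[Sch]{Sch} M.~Schwarz, \emph{Cohomology operations from
$S^1$-cobordisms in Floer homology}, thesis, ETH Z\"urich, 1995.

\bibitem[V]{V} C.~Viterbo, Functors and computations in Floer homology
with applications I, \emph{Geom. Funct. Anal.} 9 (1999).

\bibitem[Z]{Z} Z.~Zhou, Morse--Bott cohomology from homological
perturbation theory, arXiv:1902.06587.

\end{thebibliography}

\end{document}
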